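\documentclass[11pt,reqno]{amsart}

\usepackage{a4wide}
\usepackage{amsmath,amssymb}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{coro}[theorem]{Corollary}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{question}[theorem]{Question}
\newtheorem{example}[theorem]{Example}

\newcommand{\Z}{{\mathbb Z}}
\newcommand{\E}{{\mathbb E}}
\newcommand{\mc}{\mathcal}
\newcommand{\bP}{\boldsymbol{P}}
\newcommand{\bR}{\boldsymbol{R}}
\newcommand{\exend}{\hfill $\Diamond$}

\begin{document}

\title{Unique ergodicity of random substitutions via marginals}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short, self-contained proof of the criterion of Rust and Spindeler: the subshift of a primitive random substitution is uniquely ergodic exactly when the Perron--Frobenius eigenvectors of its induced matrices do not depend on the probabilities. Their hypothesis that the frequency measure is ergodic is not needed. The proof passes through a combinatorial condition on the deterministic marginals, which also characterises minimality. In addition, we prove their theorem on positive entropy in a few lines, with twice the original lower bound.
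\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}
The subshift of a primitive substitution carries exactly one invariant probability measure \cite{mi}, and its values on cylinder sets are the entries of the Perron--Frobenius eigenvectors of the induced substitutions \cite[Ch.~5]{qu}. In a random substitution, such as the random Fibonacci rule of Godr\`{e}che and Luck \cite{gl}, each letter draws its image from a finite list. The eigenvectors $\bR_\ell$ can still be formed \cite{ko,mo,rs}, and they define a \emph{frequency measure} for each choice $\bP$ of probabilities, while the subshift itself does not depend on $\bP$. The first of the two theorems of Rust and Spindeler \cite[Sec.~4]{rs} says that unique ergodicity forces all $\bR_\ell$ to be independent of $\bP$, and that the converse holds when the frequency measure is ergodic. Ergodicity was later established by Gohlke and Spindeler \cite{gs}. The second theorem \cite[Sec.~5]{rs} deduces positive entropy from the presence of a \emph{splitting pair}.

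Our purpose is to prove both theorems as simply as possible, the substantial part being the converse in the first. The only earlier argument for it that we know is the one in \cite{rs}. It compares the eigenvalue equations for different $\bP$, infers uniform letter frequencies from the constancy of $\bR_1$, and repeats this for each $\ell$. That inference, as it stands in the 2017 arXiv version, is not valid in general; see Example~\ref{ex:gap}. We replace the comparison of equations by a single observation: a non-negative matrix with a positive eigenvector for a positive eigenvalue has no zero row. As $\bP$ concentrates on one deterministic choice of images, this shows that every legal word can be desubstituted by that choice. Composing such choices then yields one primitive deterministic substitution which generates the whole subshift.

Section~\ref{sec:background} fixes notation. In Section~\ref{sec:ergodic}, we recall the frequency measures, with a proof, and then establish the criterion. Apart from the Perron--Frobenius and Kolmogorov extension theorems, no outside result enters. The device of letting $\bP$ degenerate is taken from \cite{rs}, where it is applied to the word $bb$ in the random Fibonacci example and to the eigenvalue equations. Primitive deterministic substitutions inside powers of a random one were used in \cite{grs,rs} to produce minimal subsets, and Mitchell \cite{mit} used a deterministic choice of images to characterise zero entropy. What we add is the covering condition of Definition~\ref{def:cover} and its use in both directions.

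Section~\ref{sec:entropy} treats the entropy theorem, and does not rely on the criterion. Section~\ref{sec:examples} contains three examples and a question.

\section{Random substitutions}\label{sec:background}
Let $\mc A$ be a finite alphabet and $\mc A^+$ the set of non-empty words over it. We write $|u|$ for the length of a word $u$, and $|u|_v$ for the number of occurrences of the word $v$ in $u$. The shift on $\mc A^\Z$ is denoted by $S$, and $[v]$ is the cylinder set of all $x\in\mc A^\Z$ with $x_{[1,|v|]}=v$.

\begin{definition}
A \emph{random substitution} $\vartheta$ assigns to each letter $a$ a finite non-empty set $\vartheta(a)\subseteq\mc A^+$ of \emph{realisations}. A \emph{probability choice} $\bP$ consists of a probability vector on each of these sets, and is \emph{non-degenerate} if no entry is zero. A \emph{marginal} of $\vartheta$ is a deterministic substitution $\rho\colon\mc A\to\mc A^+$ with $\rho(a)\in\vartheta(a)$ for all $a$.
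\end{definition}

One applies $\vartheta$ to a word or sequence by choosing a realisation for each position and concatenating. Given $\bP$, the choices are made independently, so that $\vartheta^n(w)$ is a random word; expectation is denoted by $\E$. We write $v\blacktriangleleft\vartheta^n(w)$ if $v$ occurs in some realisation of $\vartheta^n(w)$.

\begin{definition}
A word $v$ is \emph{legal} if $v\blacktriangleleft\vartheta^n(a)$ for some letter $a$ and some $n\geq0$. The set of legal words of length $\ell$ is $\mc L^\ell_\vartheta$, and the \emph{RS-subshift} $X_\vartheta$ consists of the sequences in $\mc A^\Z$ all of whose subwords are legal. We call $\vartheta$ \emph{primitive} if there is a $k\geq1$ with $b\blacktriangleleft\vartheta^k(a)$ for all $a,b\in\mc A$.
\end{definition}

By definition, subwords and images of legal words are legal. Hence every image of a point of $X_\vartheta$ lies in $X_\vartheta$. As in \cite{rs}, we assume throughout that $X_\vartheta\neq\varnothing$. The largest length $N$ of a realisation of a letter then satisfies $N\geq2$.

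\section{Measure theoretic properties}\label{sec:ergodic}
In this section, $\vartheta$ is primitive. For $v,w\in\mc L_\vartheta^\ell$, let $M_\ell(v,w)$ be the expected number of occurrences of $v$ in $\vartheta(w)$ that start within the image of the first letter $w_1$. The matrix $M_\ell$ is the \emph{induced substitution matrix} of \cite{rs}.

We use the Perron--Frobenius theorem \cite[Ch.~1]{se} in the following form. If $M$ is a non-negative matrix with a strictly positive power, then there are $\lambda>0$ and a strictly positive probability vector $\bR$ with $M\bR=\lambda\bR$, such that each column of $\lambda^{-n}M^n$ converges to a positive multiple of $\bR$. For $M=M_\ell$, we write $\lambda_\ell$ and $\bR_\ell$.

The following lemma is known; see \cite{ko,rs} and especially \cite[Sec.~3]{gs}. We include the proof to keep the account self-contained.

\begin{lemma}\label{lem:freq}
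Let $\bP$ be non-degenerate. Then $M_\ell$ has a strictly positive power and $\lambda_\ell>1$. There is an invariant probability measure $\mu_{\bP}$ on $X_\vartheta$ such that
\begin{equation}\label{eq:freq}
\mu_{\bP}([v])=\lim_{n\to\infty}\frac{\E|\vartheta^n(a)|_v}{\E|\vartheta^n(a)|}
\end{equation}
for every word $v$ and every letter $a$. For $v\in\mc L^\ell_\vartheta$, this number equals $\bR_\ell(v)>0$.
\end{lemma}
\begin{proof}
For legal $u$ and $i+\ell-1\leq|u|$, the expected number of occurrences of $v\in\mc L^\ell_\vartheta$ in $\vartheta(u)$ that start within the image of $u_i$ is $M_\ell(v,u_{[i,i+\ell-1]})$. By induction and linearity of expectation, $M_\ell^n(v,w)$ is therefore the expected number of occurrences of $v$ in $\vartheta^n(w)$ that start within the image of $w_1$. With $a=w_1$, this gives
\begin{equation}\label{eq:columns}
\sum_{v}M_\ell^n(v,w)=\E|\vartheta^n(a)|
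\qquad\text{and}\qquad
0\leq M_\ell^n(v,w)-\E|\vartheta^n(a)|_v<\ell .
\end{equation}
By primitivity, each legal $v$ satisfies $v\blacktriangleleft\vartheta^n(a)$ for all $a$ and all large $n$, so $M_\ell^n$ is eventually positive. Also, every letter $a$ begins a word in $\mc L^\ell_\vartheta$: apply $\vartheta^k$ to any legal word of length $\ell$, letting its first letter produce $a$. The column sums of $M_\ell$ are thus all at least $1$ and, since $N\geq2$, not all equal to $1$. Hence $\lambda_\ell=\|M_\ell\bR_\ell\|_1>1$. By \eqref{eq:columns} and the Perron--Frobenius theorem, $\E|\vartheta^n(a)|\to\infty$, and the limit $f(v)$ in \eqref{eq:freq} exists and equals $\bR_\ell(v)$. For illegal $v$, it is $0$.

The sums $\sum_{b\in\mc A}|u|_{vb}$ and $\sum_{b\in\mc A}|u|_{bv}$ differ from $|u|_v$ by at most $1$. Hence $\sum_bf(vb)=f(v)=\sum_bf(bv)$, and also $\sum_bf(b)=1$. Kolmogorov's extension theorem provides an invariant probability measure with cylinder values $f$. It is carried by $X_\vartheta$ because illegal words have measure zero.
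\end{proof}

The next notion links the eigenvectors to the dynamics.

\begin{definition}\label{def:cover}
A deterministic substitution $\sigma$ on $\mc A$ is \emph{covering} if every $\vartheta$-legal word occurs in $\sigma(w)$ for some $\vartheta$-legal word $w$.
\end{definition}

A composition of covering substitutions is covering. Moreover, if $\sigma$ is covering and $\|\sigma\|:=\max_a|\sigma(a)|$, then every legal word $u$ can be written as
\begin{equation}\label{eq:blocks}
u=s\,\sigma(b_1)\cdots\sigma(b_m)\,t
\qquad\text{with } m\geq0,\quad b_i\in\mc A,\quad 0\leq|s|,|t|\leq\|\sigma\|.
\end{equation}

\begin{theorem}\label{thm:main}
For a primitive random substitution $\vartheta$, the following are equivalent.
\begin{enumerate}
\item[(i)] The system $(X_\vartheta,S)$ is uniquely ergodic.
\item[(ii)] For every $\ell$, the vector $\bR_\ell$ is the same for all non-degenerate $\bP$.
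\item[(iii)] Every marginal of $\vartheta$ is covering.
\item[(iv)] The system $(X_\vartheta,S)$ is minimal.
\end{enumerate}
\end{theorem}
\begin{proof}
(i)$\Rightarrow$(ii). All the measures $\mu_{\bP}$ coincide, and $\bR_\ell(v)=\mu_{\bP}([v])$.

\smallskip
(ii)$\Rightarrow$(iii). Suppose that $\rho$ is a marginal and that $v\in\mc L^\ell_\vartheta$ occurs in no $\rho(w)$ with $w$ legal. Given $\varepsilon>0$, choose a non-degenerate $\bP$ under which each letter $a$ is sent to $\rho(a)$ with probability at least $1-\varepsilon$. For $w\in\mc L^\ell_\vartheta$, we have $\vartheta(w)\neq\rho(w)$ with probability at most $\ell\varepsilon$, so $M_\ell(v,w)\leq N\ell\varepsilon$. Consequently,
\begin{equation}\label{eq:small}
0<\bR_\ell(v)\leq\lambda_\ell\bR_\ell(v)=\sum_wM_\ell(v,w)\bR_\ell(w)\leq N\ell\varepsilon .
\end{equation}
As $\varepsilon$ is arbitrary, $\bR_\ell$ depends on $\bP$.

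\smallskip
(iii)$\Rightarrow$(i). Let $\Gamma$ be the set of finite compositions of marginals. Its elements are covering and send letters to legal words. We first find a primitive one.

Fix a letter $c$ and put $A_j=\{a\in\mc A\mid c\blacktriangleleft\vartheta^j(a)\}$, so that $A_0=\{c\}$ and $A_k=\mc A$. For $1\leq j\leq k$, every $a\in A_j$ has a realisation containing a letter of $A_{j-1}$. Let $\rho_j$ be a marginal that selects such a realisation for each $a\in A_j$. Then $\sigma_c:=\rho_1\circ\cdots\circ\rho_k\in\Gamma$ sends every letter to a word containing $c$. By \eqref{eq:blocks}, a legal word of length greater than $K:=2\max_c\|\sigma_c\|$ therefore contains every letter.

Now take a letter $c$ and a marginal $\rho$ with $|\rho(c)|\geq2$. The substitution $\rho\circ\sigma_c$ at least doubles lengths, so $\tau:=(\rho\circ\sigma_c)^K\in\Gamma$ sends each letter to a legal word of length greater than $K$. Thus every $\tau(a)$ contains every letter. So $\tau$ is primitive, and $X_\tau\neq\varnothing$ since $|\tau^n(a)|\to\infty$.

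The rest is the classical argument for primitive substitutions \cite[Ch.~5]{qu}. Fix a word $v$. By Lemma~\ref{lem:freq} applied to $\tau$, the ratios $|\tau^n(a)|_v/|\tau^n(a)|$ tend to a limit $f(v)\in[0,1]$ that does not depend on $a$. Given $\varepsilon>0$, choose $n$ so that, for all $a$, the ratio is within $\varepsilon$ of $f(v)$ and $|v|\leq\varepsilon|\tau^n(a)|$. Decompose a $\vartheta$-legal word $u$ as in \eqref{eq:blocks} with $\sigma=\tau^n$. The number of occurrences of $v$ starting in a block $B=\tau^n(b_i)$ is within $2\varepsilon|B|$ of $f(v)|B|$. Hence
\begin{equation}\label{eq:uniform}
\bigl|\,|u|_v-f(v)|u|\,\bigr|\leq2\varepsilon|u|+2\|\tau^n\| .
\end{equation}
Thus $|x_{[1,m]}|_v/m\to f(v)$ uniformly for $x\in X_\vartheta$. On integrating, we see that every invariant probability measure on $X_\vartheta$ gives $[v]$ the mass $f(v)$. This proves (i).

\smallskip
(iii)$\Rightarrow$(iv). By the above, $f(v)=\mu_{\bP}([v])>0$ for legal $v$. By \eqref{eq:uniform}, each legal word then occurs in every point of $X_\vartheta$.

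\smallskip
(iv)$\Rightarrow$(iii). A legal word $v$ occurs in some point of $X_\vartheta$, since $\mu_{\bP}([v])>0$. By minimality, it occurs in every point, and in particular in $\rho(x)$ for any marginal $\rho$ and any $x\in X_\vartheta$.
\end{proof}

The equivalence of (i) and (ii) contains both parts of the theorem in \cite[Sec.~4]{rs}. The equivalence with (iv) contains the two statements on strict ergodicity and minimality that follow it there. The proof also gives a dichotomy.

\begin{coro}
Let $\vartheta$ be primitive. Either $X_\vartheta=X_\tau$ for a primitive composition $\tau$ of marginals, or some legal word $v$ has $\inf_{\bP}\mu_{\bP}([v])=0$, where $\bP$ ranges over the non-degenerate choices.
\end{coro}
\begin{proof}
If (iii) fails, apply \eqref{eq:small}. If it holds, then $X_\tau$ is a non-empty subshift of the minimal subshift $X_\vartheta$.
\end{proof}

\begin{remark}
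Nothing changes if degenerate probabilities are admitted in (ii). Indeed, under (ii), the identity $M_\ell\bR_\ell=\|M_\ell\bR_\ell\|_1\bR_\ell$ extends to all $\bP$ by continuity of $M_\ell$. A strictly positive eigenvector of a non-negative matrix belongs to its spectral radius, so the same $\bR_\ell$ is a Perron--Frobenius eigenvector for every $\bP$. \exend
\end{remark}

\section{Topological entropy}\label{sec:entropy}
We now drop the assumption of primitivity. Let $C(\ell)$ be the number of words of length $\ell$ that occur in points of $X_\vartheta$, so that $h_{\mathrm{top}}(X_\vartheta)=\lim_{\ell\to\infty}\frac1\ell\log C(\ell)$. The following notion is from \cite{rs}.

\begin{definition}
Two realisations $u,v\in\vartheta(a)$ with $|u|\leq|v|$ form a \emph{splitting pair} for the letter $a$ if $u$ fails to be a prefix of $v$ or fails to be a suffix of $v$.
\end{definition}

The proof in \cite{rs} groups the occurrences of $a$ in pairs, so as to compare words of equal length. The standard decoding property of prefix codes makes this unnecessary and doubles the bound.

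\begin{theorem}\label{thm:entropy}
Let $\vartheta$ be a random substitution and let $a$ be a letter with a splitting pair. Then, for every $x\in X_\vartheta$,
\[
h_{\mathrm{top}}(X_\vartheta)\geq\frac{\log2}{N}\,\limsup_{n\to\infty}\frac{|x_{[-n,n]}|_a}{2n+1}.
\]
In particular, the entropy is positive if $a$ has positive frequency in some point of $X_\vartheta$.
\end{theorem}
\begin{proof}
After reversing all words if necessary, we may assume that neither member of the splitting pair $u,v$ is a prefix of the other. Let $m=|x_{[-n,n]}|_a$. Replace each of these $m$ occurrences of $a$ by $u$ or by $v$, and all other letters of $x$ by their images under a fixed marginal. In each resulting point of $X_\vartheta$, read $(2n+1)N$ letters from the start of the image of $x_{-n}$. This window contains the whole image of $x_{[-n,n]}$. Two different choices give different readings: at the first $a$ where they disagree, a common prefix is followed by $u$ in one and by $v$ in the other. Hence $C((2n+1)N)\geq2^m$, and the claim follows.
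\end{proof}

\begin{coro}
If $\vartheta$ is primitive and some letter has a splitting pair, then $h_{\mathrm{top}}(X_\vartheta)>0$.
\end{coro}
\begin{proof}
By Fatou's lemma, the upper limit in Theorem~\ref{thm:entropy} has $\mu_{\bP}$-integral at least $\mu_{\bP}([a])>0$, for any non-degenerate $\bP$.
\end{proof}

\begin{remark}
Mitchell \cite[Thm.~3.1]{mit} proved that a primitive RS-subshift has zero entropy if and only if it is the subshift of a primitive deterministic substitution. So $h_{\mathrm{top}}(X_\vartheta)=0$ may be added to the list in Theorem~\ref{thm:main}. \exend
\end{remark}

\section{Examples and open questions}\label{sec:examples}
\begin{example}
For the random Fibonacci substitution $a\mapsto\{ab,ba\}$, $b\mapsto\{a\}$, the word $bb$ is legal, as it occurs in a realisation of $\vartheta(aa)$. It occurs in no image under the marginal $a\mapsto ab$, $b\mapsto a$. So the subshift is not uniquely ergodic, and no eigenvector has to be computed to see this.
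\end{example}

\begin{example}\label{ex:gap}
Constancy of $\bR_1$ does not imply uniform letter frequencies. Consider the primitive random substitution
\[
\vartheta\colon a\mapsto\{a,aab\},\quad b\mapsto\{b,bab\},
\]
and give $aab$ and $bab$ the probabilities $p$ and $q$. Then
\[
M_1=\begin{bmatrix}1+p&q\\ p&1+q\end{bmatrix}
\]
has equal row sums, so $\bR_1=(\frac12,\frac12)^T$ for all $p,q\in(0,1)$. However, expanding only the last $a$ turns $a^nb^{n-1}$ into $a^{n+1}b^n$. All these words are therefore legal, and $X_\vartheta$ contains both constant sequences. In accordance with Theorem~\ref{thm:main}, the dependence on $\bP$ appears at a greater length. The legal word $aaa$ occurs in no image under the marginal $a\mapsto aab$, $b\mapsto bab$, so $\bR_3$ is not constant.
\end{example}

\begin{example}
Primitivity of $\vartheta$ alone does not provide the substitution $\tau$ in the proof of Theorem~\ref{thm:main}. For $a\mapsto\{aa,bb\}$, $b\mapsto\{aa,bb\}$, every composition of marginals sends each letter to a power of a single letter, so none of them is primitive. It is the covering condition that excludes such behaviour.
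\end{example}

Conditions (ii) and (iii) involve words of all lengths, and Example~\ref{ex:gap} shows that length one is not enough.

\begin{question}
Suppose that $\vartheta$ is primitive and $X_\vartheta$ is not uniquely ergodic. How large, in terms of $|\mc A|$ and $N$, can the least $\ell$ be for which $\bR_\ell$ depends on $\bP$?
\end{question}

\begin{thebibliography}{99}

\bibitem{gl}
C.~Godr\`{e}che and J.~M.~Luck, \emph{Quasiperiodicity and randomness in tilings of the plane}, J. Stat. Phys. \textbf{55} (1989), 1--28.

\bibitem{grs}
P.~Gohlke, D.~Rust and T.~Spindeler, \emph{Shifts of finite type and random substitutions}, Discrete Contin. Dyn. Syst. \textbf{39} (2019), 5085--5103; arXiv:1712.05340.

\bibitem{gs}
P.~Gohlke and T.~Spindeler, \emph{Ergodic frequency measures for random substitutions}, Studia Math. \textbf{255} (2020), 265--301; arXiv:1810.11122.

\bibitem{ko}
D.~Koslicki, \emph{Substitution Markov chains with applications to molecular evolution}, PhD thesis, Pennsylvania State University, 2012.

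\bibitem{mi}
P.~Michel, \emph{Stricte ergodicit\'{e} d'ensembles minimaux de substitution}, C. R. Acad. Sci. Paris S\'{e}r. A \textbf{278} (1974), 811--813.

\bibitem{mit}
A.~Mitchell, \emph{On word complexity and topological entropy of random substitution subshifts}, arXiv:2305.04817.

\bibitem{mo}
M.~Moll, \emph{On a family of random noble means substitutions}, PhD thesis, Universit\"{a}t Bielefeld, 2013.

\bibitem{qu}
M.~Queff\'{e}lec, \emph{Substitution Dynamical Systems -- Spectral Analysis}, 2nd ed., Lecture Notes in Math. 1294, Springer, Berlin, 2010.

\bibitem{rs}
D.~Rust and T.~Spindeler, \emph{Dynamical systems arising from random substitutions}, Indag. Math. \textbf{29} (2018), 1131--1155; arXiv:1707.09836.

\bibitem{se}
E.~Seneta, \emph{Non-negative Matrices and Markov Chains}, 2nd ed., Springer, New York, 1981.

\end{thebibliography}

\end{document}
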